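# Quantified Constraints with Rules for Both Players: A Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** To reason about the universal variables of a quantified constraint problem one has to negate it, and the negation is no longer a problem of the same kind. Restricted quantifiers repair this: each player has constraints to obey, and the first to break one loses. We determine the complexity of these games for every finite constraint language over a finite or $\omega$-categorical domain. The problem is in P or PSPACE-hard. When the game is repeated forever it is in P or EXPTIME-hard, with the same dividing line, and here the separation needs no complexity assumption.

Over finite domains the hard cases are complete for their classes, and the dividing line is decidable. All tractable cases are solved by one algorithm, which removes values from domains until only classical constraint problems are left. In all hard cases the players can confine each other to a Boolean algebra. We also determine, over finite domains, when local reasoning suffices.

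## 1. Introduction

### 1.1 Quantified Constraints and Their Negations

In a Quantified Constraint Satisfaction Problem (QCSP), one player must satisfy the constraints and the other may ignore them. Bordeaux, Cadoli and Mancini [2007] carried the value-removal rules of constraint solvers over to this game. To treat universal variables they had to pass to the negated formula, in which the constraints bind the other player.

The same asymmetry hampers modelling, since in most games both sides have rules. Benedetti, Lallouet and Vautard [2007] therefore introduced restricted quantifiers, $\exists \bar x\,(C\wedge\cdots)$ and $\forall \bar x\,(C\to\cdots)$, where $C$ is a conjunction of constraints. The resulting formalism, QCSP$^+$, is closed under negation. We call its instances *constraint games*.

Which kinds of constraints allow efficient reasoning? For classical CSPs over finite domains the answer is the dichotomy of Bulatov [2017] and Zhuk [2020]. For QCSP at least seven complexity classes occur [Zhuk and Martin 2022; Zhuk 2024]. Over $\omega$-categorical domains even the CSP has no dichotomy, unless P = NP [Bodirsky and Grohe 2008]. For constraint games we know of no earlier classification. This paper gives one that covers both finite and $\omega$-categorical domains.

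### 1.2 Reasoning with Rules for Both Players

One might expect the game to be easy whenever the QCSP is. This fails for $x\le y$ on $\{0,1\}$. The formula
$$\forall v\,\big((v\le x\wedge v\le y)\to v\le z\big)$$
expresses $x\wedge y\to z$, and its dual expresses $z\to x\vee y$. Rules for the opponent thus turn implications into general clauses.

One might then expect a Mal'tsev polymorphism, the usual abstraction of linear algebra, to be enough. This fails too.

**Example 1.** Let $D=\{0,1,2,2'\}$, and let $\pi:D\to\mathbb Z_3$ identify $2'$ with $2$. Allow equality and the constraint $S(x,y,z)$ given by $\pi x+\pi y=\pi z$. This language has a Mal'tsev polymorphism, so its QCSP is in P [Börner et al. 2009]. But $\pi x=\pi y$ is expressed by $\exists z\,(S(z,z,z)\wedge S(x,z,y))$, and
$$\forall y\,(\pi y=\pi x\to y=x)$$
says that $x\in\{0,1\}$. Equations modulo 3 with variables restricted to $\{0,1\}$ are hard to solve.

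The opponent's rules can therefore create new *domains*. We show that this is the only additional effect that has to be taken into account.

### 1.3 Overview of our Contributions

A *template* is a finite language on a finite or $\omega$-categorical domain. In Section 3 we attach to each language $\Gamma$ an expansion $\Gamma^\circ$ by unary relations, and we recall when a language is *rectangular*.

**Theorem.** *Let $\Gamma$ be a template.*

1. *If $\Gamma^\circ$ is rectangular, then games and repeated games over $\Gamma$ can be decided in polynomial time.*
2. *Otherwise, games over $\Gamma$ are PSPACE-hard and repeated games are EXPTIME-hard.*

*If the domain is finite, the problems in case 2 are complete for these classes, case 1 holds iff $\Gamma^\circ$ has a Mal'tsev polymorphism, and this condition is decidable.*

Section 2 defines the games, and Sections 3 and 4 study the criterion. Section 5 gives the simplifications that it allows. Section 6 derives the Theorem, and Section 7 treats local reasoning. Proofs are in the Appendix.

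## 2. Constraint Games

### 2.1 Definition of Games

A *language* $\Gamma$ is a set of relations on a nonempty set $D$. Equality is available only if it belongs to $\Gamma$. The players are $\exists$ and $\forall$, and $\bar P$ is the opponent of $P$.

**Definition 1.** A *step* is one of the following:

- a *move* $Px$, in which $P$ chooses a value in $D$ for the variable $x$;
- a *rule* $[P:R(\bar x)]$ with $R\in\Gamma$, which $P$ *owns*.

A *game* is a finite sequence of steps together with a *default winner*. A variable is moved at most once, before any rule that mentions it. Variables that are never moved are *free*.

Once the free variables have values, the steps are executed in order. The owner of the first broken rule loses. If no rule is broken, the default winner wins.

Equivalently, $[\exists:c]\,\phi$ is the formula $c\wedge\phi$ and $[\forall:c]\,\phi$ is $c\to\phi$. A *turn* is a maximal run of steps of one player. The problem $\mathrm{GAME}(\Gamma)$ asks whether $\exists$ wins a given game without free variables.

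### 2.2 Repeated Games

**Definition 2.** A *repeated game* consists of two finite sequences of steps: an *opening* without free variables, and a *round* whose $s\ge1$ free variables form the *state*. Each sequence comes with a list of $s$ of its variables, whose values become the next state. The opening is played once, and then the round is played forever. The owner of the first broken rule loses, and $\exists$ wins if no rule is ever broken.

The problem $\mathrm{REP}(\Gamma)$ asks whether $\exists$ wins a given repeated game.

For a set $W$ of states, let $\Phi(W)$ be the set of states from which $\exists$ can force one of two results in one round: $\forall$ breaks a rule first, or the round ends in $W$ with no rule broken. The operator $\Phi$ is monotone. As in every safety game, $\exists$ wins exactly from its greatest fixed point.

### 2.3 Templates

A *pp-formula* is an existentially quantified conjunction of constraints, possibly with unused free variables. The relations defined by such formulas are *pp-definable*.

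A *template* is a finite language on an at most countable set $D$ whose automorphism group has finitely many orbits on each $D^k$. This covers all finite domains, as well as the usual qualitative temporal languages over $\mathbb Q$.

A *polymorphism* is an operation on $D$ that preserves every relation when applied coordinatewise. A ternary operation $p$ is *Mal'tsev* if $p(a,a,b)=p(b,a,a)=b$. It is a *majority* operation if $p(a,a,b)=p(a,b,a)=p(b,a,a)=a$.

## 3. Definitions of the Properties

### 3.1 Derived Relations

A player can be made to obey more than the constraints in $\Gamma$, because the opponent can challenge a claim. We write
$$\forall^{+}\bar y\,[R]\;S\qquad\text{for}\qquad \exists\bar y\,R\ \wedge\ \forall\bar y\,(R\to S).$$

**Definition 3.** The relations *derived* from $\Gamma$ form the least set that contains $\Gamma$ and is closed under pp-definitions and $\forall^+$.

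**Proposition 1.** *Let $\Delta$ be a finite set of derived relations. Games and repeated games over $\Delta$ can be translated in polynomial time into games of the same kind over $\Gamma$. The winner is unchanged for all values of the free variables, and the number of turns grows by at most a constant factor.*

### 3.2 Rectangularity and the Unary Closure

**Definition 4.** A relation $R\subseteq D^p\times D^q$ is *rectangular* if
$$(u,v),\ (u,v'),\ (u',v)\in R\quad\text{implies}\quad(u',v')\in R.$$
A language is *rectangular* if every pp-definable relation is rectangular, for every split of its variables into two groups.

Thus two values that are both admissible in one context are interchangeable in every context.

For binary relations $\theta$ and $\theta'$, put
$$U(\theta,\theta')=\{a\in D:\ \forall^+ b\,[\theta(a,b)]\;\theta'(a,b)\}.$$

**Definition 5.** The *unary closure* $\Gamma^\circ$ is the least language that contains $\Gamma$ and contains $U(\theta,\theta')$ whenever $\theta$ and $\theta'$ are pp-definable over it.

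All relations of $\Gamma^\circ$ are derived. If $\Gamma$ is a template, so is $\Gamma^\circ$, since each added relation is a union of orbits on $D$.

**Example 1 (Ctd.).** Here $\{0,1\}\in\Gamma^\circ$. Restrict all three variables of $S$ to this set and project away $z$. The result is $\{(0,0),(0,1),(1,0)\}$, which is not rectangular.

## 4. Relations with Classical Notions

The equivalence in the next proposition is known [Dyer and Richerby 2013]. We include its short proof.

**Proposition 2.** *A language with a Mal'tsev polymorphism is rectangular. For finite languages on a finite domain the converse holds, and $\Gamma^\circ$ is computable from $\Gamma$.*

On infinite domains, rectangularity still makes the classical CSP easy.

**Proposition 3.** *Let $\Delta$ be a rectangular template and let $c,d\in D$. The CSP over $\Delta\cup\{\{c\},\{d\}\}$ is in P.*

## 5. Simplifications Allowed When the Property Holds

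### 5.1 Eliminating the Quantifiers

Putting all moves of a game before all its rules, and keeping the order of each, does not change the winner. So let the variables be $x_1,\dots,x_n$, where the first $f$ are free and each later $x_k$ is moved by $Q_k$. Let the rules be $c_1,\dots,c_m$, with owners $P_1,\dots,P_m$.

For $V\subseteq D^k$ and $t\in D^{k-1}$, write
$$V[t]=\{a:(t,a)\in V\},\qquad \theta(V)=\{(a,b): a,b\in V[t]\text{ for some }t\}.$$

Let $V^n_i\subseteq D^n$ be the solution set of $c_1\wedge\dots\wedge c_i$, for $0\le i\le m$. For $k=n,\dots,f+1$, define
$$D^k_i=\bigcap_{\substack{1\le j\le i\\ P_j\ne Q_k}}U\big(\theta(V^k_{j-1}),\,\theta(V^k_j)\big),\qquad V^{k-1}_i=\{t: V^k_i[t]\cap D^k_i\neq\emptyset\}.$$
An empty intersection is $D$.

The set $D_i^k$ is a filtered domain for $x_k$. Informally, a value is removed when the mover could exchange it for one that makes the opponent lose by rule $i$. The sets $V_i^k$ decrease with $i$, and $V_i^k$ is defined by
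$$\exists x_{k+1}\in D^{k+1}_i\cdots\exists x_n\in D^n_i.\ \ c_1\wedge\dots\wedge c_i. \tag{1}$$
By downward induction on $k$, this is a pp-formula over $\Gamma^\circ$.

**Proposition 4.** *Let $\Gamma$ be any language such that $\Gamma^\circ$ is rectangular, and let $f\le k\le n$. A position $t\in D^k$ is lost by $P_i$, where $i$ is least with $t\notin V^k_i$. If there is no such $i$, the default winner wins from $t$.*

A game without free variables thus becomes a list of $m$ classical CSPs. The $i$-th consists of the first $i$ rules on filtered domains. If the $i$-th is the first unsatisfiable one, then $P_i$ loses.

**Example 2.** Let $\sim$ be the equivalence on $\{0,1,2\}$ with classes $\{0\}$ and $\{1,2\}$. Consider the game
$$\exists y\ \ [\exists: y\sim x]\ \ [\forall: y=x]$$
with default winner $\forall$. The second rule filters the domain of $y$ to $U(\sim,=)=\{0\}$. After $y$ is eliminated, the first rule is always true and the second reads $x=0$. So $\exists$ wins iff $x\ne0$.

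### 5.2 Bounding the Number of Rounds

**Proposition 5.** *Let $\Gamma$ be a template with $\kappa$ orbits on $D^2$, and let $\Gamma^\circ$ be rectangular. Then $\exists$ wins a repeated game with $s$ state variables iff $\exists$ wins the game formed by the opening and $\kappa s$ rounds, with default winner $\exists$.*

## 6. Complexity Results

### 6.1 The Tractable Case

The filtering needs only the binary relations $\theta(V^k_i)$, and Proposition 3 lets us compute them.

**Proposition 6.** *If $\Gamma$ is a template and $\Gamma^\circ$ is rectangular, then $\mathrm{GAME}(\Gamma)$ and $\mathrm{REP}(\Gamma)$ are in P.*

### 6.2 The Hard Case

A failure of rectangularity yields a derived order with two elements $a<b$. We would like to use them as truth values. But we have no constants to name them, and a player may choose values between them. We therefore let a player choose the interval, and confine both players to those elements that split it into a direct product.

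In the next statement each letter stands for a tuple of variables of fixed length.

**Proposition 7.** *Suppose that $\Gamma^\circ$ is not rectangular. There are derived relations $\mathrm{Int}(a,b)$, $\mathrm{Elem}(x)$, $\mathrm{Nand}(x,y,z)$ and $\mathrm{One}(x)$, the last three with parameters $a,b$, that have the following properties.*

- *Whenever $\mathrm{Int}(a,b)$ holds, the tuples satisfying $\mathrm{Elem}$ name the elements of a Boolean algebra $B_{a,b}$. On these tuples, $\mathrm{Nand}$ expresses $z=\neg(x\wedge y)$ and $\mathrm{One}$ expresses $x=1$.*
- *For some such $a,b$, the algebra $B_{a,b}$ has more than one element.*

**Proposition 8.** *If $\Gamma^\circ$ is not rectangular, then $\mathrm{GAME}(\Gamma)$ is PSPACE-hard and $\mathrm{REP}(\Gamma)$ is EXPTIME-hard. For every $k$, games with $O(k)$ turns are $\Pi_k^p$-hard.*

Propositions 7 and 8 hold on arbitrary domains. On a finite domain, depth-first search decides $\mathrm{GAME}(\Gamma)$ in polynomial space, and iterating $\Phi$ decides $\mathrm{REP}(\Gamma)$ in exponential time. Together with Propositions 2, 6 and 8, this proves the Theorem.

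Since $\mathrm P\ne\mathrm{EXPTIME}$, we obtain unconditionally that, for a template $\Gamma$, the problem $\mathrm{REP}(\Gamma)$ is in P iff $\Gamma^\circ$ is rectangular.

### 6.3 Particular Languages

Every language containing $<$ on $\mathbb Q$, or $\ne$ on at least three values, is hard, since these relations are not rectangular. The criterion also takes a simple form in the following cases.

**Proposition 9.**

1. *If $D$ is a group and every nonempty relation of $\Gamma$ is a coset of a subgroup of a power of $D$, then $\Gamma^\circ$ is rectangular.*
2. *A Boolean template falls in case 1 of the Theorem iff all its relations are defined by linear equations modulo 2.*
3. *A template on a finite domain that contains all unary relations falls in case 1 iff it has a Mal'tsev polymorphism.*
4. *Games whose rules are linear equations over $\mathbb Z$, with coefficients in binary, can be decided in polynomial time.*

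Item 3 is the setting in which every variable has its own domain, as in [Bordeaux et al. 2007].

## 7. Local Reasoning

In this section $\Gamma$ is a template on a finite domain. A subset of $D^n$ is *$r$-local* if it is the winning set of a game that has no moves and whose rules are arbitrary relations of arity at most $r$. We ask when the winning positions can always be described in this way.

### 7.1 Positive Results

**Proposition 10.** *Suppose that $\Gamma^\circ$ has both a Mal'tsev and a majority polymorphism. Then the winning set of every game over $\Gamma$ is 2-local. Moreover, strong path consistency decides every CSP that arises in the filtering algorithm.*

### 7.2 Negative Results

**Proposition 11.** *For every other $\Gamma$ and every $r$, some game over $\Gamma$ has a winning set that is not $r$-local.*

## 8. Concluding Remarks

### 8.1 Related Works

Bodirsky and Chen [2009] classify QCSPs whose quantifiers are restricted by arbitrary unary relations. Bova, Chen and Valeriote [2013] study containment of pp-formulas, which is a game with two turns.

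The closest algorithmic work is that of Haase, Mansutti and Pouly [2023]. They represent definable sets as nested differences and eliminate quantifiers by a relative universal projection similar to $\forall^+$. This gives polynomial algorithms, for instance for linear equations over $\mathbb Z$, when the number of negations is fixed. In a constraint game the negations are nested along one chain, but their number is unbounded.

Rectangularity is central to the dichotomy for counting CSPs [Dyer and Richerby 2013]. The relations $\theta(V)$, and their use in comparing nested relations, come from the Mal'tsev algorithm of Bulatov and Dalmau [2006]. Proposition 5 parallels the dimension argument for controlled invariant subspaces [Wonham 1974]. The Boolean algebra of Proposition 7 is the *centre* of a bounded poset [Birkhoff 1967].

### 8.2 Conclusion

When both players draw their rules from the same template, removing values from domains is as powerful as any polynomial-time method, unless P = PSPACE. If it does not reduce the games to classical CSPs, they can express every quantified Boolean formula. The hardness proof needs rules for both sides, so the Theorem does not classify the ordinary QCSP, in which $\forall$ has none.

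## Appendix: Proofs of the Main Propositions

### Proof of Proposition 1

Within a turn we may put the moves first and group the rules by relation. It suffices to replace a run $[P:T(\bar x_j)]_{j\le \ell}$ by $O(\ell)$ steps over $\Gamma$ that form $O(1)$ turns. We use induction on the derivation of $T$. All new variables are fresh.

If $T$ is given by a pp-formula, then $P$ moves the witnesses for all $j$ and owns all the resulting constraints, grouped by relation.

If $T$ is $\forall^+\bar y\,[R]\,S$, we use the following sequence, in which each item ranges over all $j$:
$$P\bar z_j\quad [P:R(\bar x_j,\bar z_j)]\quad \bar P\bar y_j\quad[\bar P:R(\bar x_j,\bar y_j)]\quad[P:S(\bar x_j,\bar y_j)].$$

- If some $R(\bar x_j,\cdot)$ is empty, $P$ loses at the first group of rules.
- If none is empty but some $T(\bar x_j)$ fails, $\bar P$ chooses a counterexample for that $j$ and legal values for the others. Then $P$ loses.
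- If all $T(\bar x_j)$ hold, both players have legal choices, and legal choices never break the last group.

The replacement is therefore a logical equivalence for every continuation that does not mention the new variables. In particular, it preserves $\Phi$. ∎

### Proof of Proposition 2

Polymorphisms preserve pp-definable relations, and a Mal'tsev operation maps $(u',v),(u,v),(u,v')$ to $(u',v')$.

For the converse, take the conjunction of constraints that has one variable for each triple in $D^3$ and whose solutions are the ternary polymorphisms. Project it onto
$$X=\{(a,a,b): a,b\in D\}\quad\text{and}\quad Y=\{(a,b,b):a\ne b\}.$$
The three coordinate projections are solutions. The first two agree on $X$, and the last two agree on $Y$. By rectangularity, some polymorphism agrees with the third on $X$ and with the first on $Y$. It is Mal'tsev.

To compute $\Gamma^\circ$, suppose that a pp-formula defines a binary relation with $q$ tuples. Choose witnesses for each tuple, so that every quantified variable receives a vector in $D^q$. Identify the quantified variables that have equal vectors. The new formula implies the old one and still holds for all $q$ tuples, so it defines the same relation. Hence $|D|^q$ quantified variables suffice, and pp-definability of a binary relation can be decided by finite search. The closure stops after at most $2^{|D|}$ additions. ∎

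### Proof of Proposition 3

Let $\mathbb A=(D;\Delta,\{c\},\{d\})$. This structure is again finite or $\omega$-categorical. In this proof, pp-formulas over $\mathbb A$ may use equality.

*These formulas define rectangular relations.* Replace each constraint $z\in\{c\}$ by $z=z_c$, where $z_c$ is a new free variable in the first group. Do the same for $d$. Eliminate by substitution every equality that involves a quantified variable. What remains is a pp-formula over $\Delta$ together with equalities between free variables. Each of these is rectangular for the given split. So is their intersection, and it stays rectangular when $z_c$ and $z_d$ are fixed.

We use the following theorem of Bodirsky [2007]. There are a finite or $\omega$-categorical structure $\mathbb C$ and homomorphisms $h:\mathbb A\to\mathbb C$ and $g:\mathbb C\to\mathbb A$ such that every orbit of tuples of $\mathbb C$ is pp-definable in $\mathbb C$. For finite $\mathbb A$, this is the ordinary core. The two structures have the same CSP.

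*$\mathbb C$ is rectangular.* Suppose that $(u,v)$, $(u,v')$ and $(u',v)$ satisfy a pp-formula in $\mathbb C$. Their images under $g$ satisfy it in $\mathbb A$, hence so does $g(u',v')$. Then $hg(u',v')$ satisfies it in $\mathbb C$. The endomorphism $hg$ preserves the pp-definable orbit of $(u',v')$, so these two tuples lie in one orbit. Thus $(u',v')$ satisfies the formula.

*$\mathbb C$ is finite.* Otherwise Ramsey's theorem gives distinct $e_1,e_2,e_3$ such that $(e_1,e_2)$, $(e_1,e_3)$ and $(e_2,e_3)$ lie in one orbit. This orbit is rectangular, so it contains $(e_2,e_2)$, which is impossible.

By Proposition 2, $\mathbb C$ has a Mal'tsev polymorphism. The CSP of every finite structure with such a polymorphism is in P [Bulatov and Dalmau 2006]. ∎

### Proof of Proposition 4

We use downward induction on $k$. The case $k=n$ is the definition of the game.

Assume the statement for $k$. Fix $t\in D^{k-1}$, and put $Q=Q_k$ and $F_i=V_i^k[t]$. Then $D=F_0\supseteq F_1\supseteq\dots\supseteq F_m$. By induction, a move in $F_{j-1}\setminus F_j$ makes $P_j$ lose, and a move in $F_m$ makes the default winner win.

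We claim that
$$t\in V^{k-1}_i\iff F_i\neq\emptyset\ \text{ and }\ F_j=F_{j-1}\text{ for all }j\le i\text{ with }P_j\ne Q. \tag{2}$$

Let $a\in F_j$. We first show that $F_j$ is exactly the set of $b$ with $(a,b)\in\theta(V^k_j)$. One inclusion is immediate. For the other, suppose that $(t',a)$ and $(t',b)$ lie in $V_j^k$. Since $(t,a)$ also does, rectangularity gives $(t,b)\in V_j^k$.

Now let $a\in F_i$ and $1\le j\le i$. Then $a$ lies in both $F_j$ and $F_{j-1}$, so
$$a\in U\big(\theta(V^k_{j-1}),\theta(V^k_j)\big)\iff F_{j-1}=F_j.$$
The right side does not depend on $a$. This proves (2).

Let $i$ be least with $t\notin V_i^{k-1}$, if there is such an $i$. Then $i\ge1$. There are three cases.

- *$P_i\ne Q$.* By (2) for $i-1$, the set $F_{i-1}$ is nonempty. By (2) for $i$, we have $F_i\ne F_{i-1}$. Player $Q$ moves in $F_{i-1}\setminus F_i$, and $P_i$ loses.
- *$P_i=Q$.* By (2), $F_i=\emptyset$, and every $j\le i$ with $F_j\ne F_{j-1}$ has $P_j=Q$. So every move makes $Q$ lose.
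- *There is no such $i$.* By (2), $F_m\ne\emptyset$, and every move outside $F_m$ makes $Q$ lose. So the default winner wins. ∎

### Proof of Proposition 5

We first bound chains of relations. For $R\subseteq D^s$ pp-definable over $\Gamma^\circ$, let $R_k$ be its projection onto the first $k$ coordinates. Suppose that $R'\subseteq R$ are two such relations and that $\theta(R'_k)=\theta(R_k)$ for $1\le k\le s$.

We show by induction that $R'_k=R_k$. For $k=0$, both relations are empty or both are nonempty, because $\theta(R_1')=\theta(R_1)$. For the step, let $(t,a)\in R_k$. Then $t\in R'_{k-1}$, so $(t,b)\in R'_k$ for some $b$. Hence $(b,a)\in\theta(R_k)=\theta(R'_k)$, and rectangularity gives $(t,a)\in R'_k$.

So at every strict step of a descending chain, some $\theta(R_k)$ loses an orbit. Such a chain has at most $\kappa s$ strict steps.

Now put
$$W_\ell^+=\Phi^\ell(D^s),\qquad W_\ell^-=\Phi^\ell(\emptyset),\qquad Z_\ell=W_\ell^+\setminus W_\ell^-.$$
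The sets $W_\ell^+$ decrease, the sets $W_\ell^-$ increase, and $W_\ell^-\subseteq W_\ell^+$. Thus the sets $Z_\ell$ decrease.

The set $Z_\ell$ consists of the states from which the winner of the $\ell$-round game depends on the default. The filtering does not use the default. By Proposition 4, $Z_\ell$ is therefore the last relation $V^s_m$ of that game, and so it is pp-definable over $\Gamma^\circ$.

It follows that $Z_\ell=Z_{\ell+1}$ for some $\ell\le\kappa s$. Then
$$W_\ell^+=Z_\ell\cup W^-_\ell\subseteq Z_{\ell+1}\cup W^-_{\ell+1}=W^+_{\ell+1}.$$
Hence $W_\ell^+=W^+_{\kappa s}$ is the greatest fixed point of $\Phi$. ∎

### Proof of Proposition 6

Fix a representative $(c,d)$ of each orbit on $D^2$. Fix also the finite table of the operation $U$ on the binary relations pp-definable over $\Gamma^\circ$. These data depend only on $\Gamma$.

We compute the domains $D_i^k$ for $k=n,\dots,1$, and represent $V_i^k$ by formula (1). This formula has polynomial size.

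To test whether $(c,d)\in\theta(V_i^k)$, take two copies of (1) that share only $x_1,\dots,x_{k-1}$. Set $x_k=c$ in one copy and $x_k=d$ in the other, and apply Proposition 3. Since $\theta(V_i^k)$ is a union of orbits, these tests determine it. The table then gives $D^k_i$.

Finally, decide the sentences $V^0_1,\dots,V_m^0$ and apply Proposition 4. In total we solve $O(nm)$ CSPs of polynomial size.

Repeated games reduce to games by Proposition 5. ∎

### Proof of Proposition 7

*An order.* Let $R$ be pp-definable over $\Gamma^\circ$, with $(u,v),(u,v'),(u',v)\in R$ and $(u',v')\notin R$. For a pair $p=(p_1,p_2)$ of tuples of the same length as $u$, put
$$N(p)=\{w:R(p_1,w)\wedge R(p_2,w)\}.$$
Write $p\preceq q$ if $\emptyset\ne N(p)\subseteq N(q)$. This relation is derived, by one application of $\forall^+$.

We regard $p$ as a name for $N(p)$, in the poset of all nonempty sets of this form under inclusion. The poset has a strictly comparable pair: $N(u,u')$ contains $v$ but not $v'$, so it is a nonempty proper subset of $N(u,u)$.

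*The relations.* Let $\mathrm{Int}(a,b)$ be $a\preceq b$. Write $x\in I$ for $a\preceq x\wedge x\preceq b$, so that $I$ is a bounded poset. The statement that $z$ is the meet of $x$ and $y$ in $I$ is derived:
$$\mathrm{Meet}(x,y,z):\quad x,y,z\in I\ \wedge\ z\preceq x\ \wedge\ z\preceq y\ \wedge\ \forall^+w\,[w\in I\wedge w\preceq x\wedge w\preceq y]\;w\preceq z.$$
The guard is satisfied by $w=a$. Define $\mathrm{Join}$ dually, and put
$$\Lambda(x,y,z):\quad \mathrm{Meet}(x,e,y)\wedge \mathrm{Meet}(x,e',z)\wedge\mathrm{Join}(y,z,x).$$
Let $\mathrm{Split}(e,e')$ be the conjunction of $e,e'\in I$ with the two conditions
$$\forall^+x\,[x\in I]\;\exists y,z\;\Lambda,\qquad\quad \forall^+y,z\,[y,z\in I\wedge y\preceq e\wedge z\preceq e']\;\exists x\;\Lambda.$$
Again the guards are satisfied by $a$.

*Splits and product decompositions.* Suppose that $\mathrm{Split}(e,e')$ holds. Then $x\mapsto(x\wedge e,\,x\wedge e')$ is a bijection from $I$ to $[a,e]\times[a,e']$, and its inverse is the join. Both maps are monotone, so this is an order isomorphism. Since $e\vee a=e$ and $a\vee e'=e'$, it sends $e$ to $(e,a)$ and $e'$ to $(a,e')$.

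Given an isomorphism $I\cong I_1\times\dots\times I_q$, call an element a *corner* if each of its coordinates is least or greatest. In a product, a meet or join exists iff it exists in every coordinate, and it is computed coordinatewise. This has two consequences.

1. Any two opposite corners satisfy $\mathrm{Split}$.
2. If $\mathrm{Split}(e,e')$ holds in $I$, then it holds in each coordinate. Splitting each factor accordingly gives a finer decomposition. In it, $e$ and $e'$ are opposite corners, and all old corners are still corners.

Let $B_{a,b}$ be the set of elements $e$ with $\exists e'\,\mathrm{Split}(e,e')$. By (2), any finitely many of its elements are corners of a single decomposition. The corners of a decomposition form a Boolean algebra under the meet and join of $I$, and by (1) they all lie in $B_{a,b}$. Hence $B_{a,b}$ is a Boolean algebra with least element $a$ and greatest element $b$, and $\mathrm{Split}$ is its complementation.

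Now define
$$\mathrm{Elem}(x):\ \exists e'\,\mathrm{Split}(x,e'),\qquad \mathrm{One}(x):\ b\preceq x,$$
$$\mathrm{Nand}(x,y,z):\ \exists w\,\big(\mathrm{Meet}(x,y,w)\wedge\mathrm{Split}(w,z)\big).$$
The algebra has more than one element whenever $N(a)\ne N(b)$. ∎

### Proof of Proposition 8

A *Boolean game* is a game or repeated game over $(\{0,1\};\mathrm{Nand},\mathrm{One})$ with default winner $\exists$.

*Boolean games are hard.* For a quantified Boolean formula, play its prefix. Then let $\exists$ supply the gate values of a circuit for the matrix, with rules that make the gates correct and the output 1. This gives PSPACE-hardness, and $\Pi^p_k$-hardness with $k+1$ turns.

Every language in EXPTIME is accepted by an alternating polynomial-space machine [Chandra et al. 1981]. We may assume that the machine branches in two and always halts. Let the state encode a configuration, and let the opening force the initial one. In each round both players choose a bit. Then $\exists$ must correctly compute the next configuration, using the bit of the player who controls the current one. Halting configurations are repeated, and $\exists$ owns a rule saying that the configuration is not rejecting. Then $\exists$ wins iff the machine accepts.

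*The winner is the same over every nontrivial Boolean algebra $B$.* Boolean games are determined, so let $\sigma$ be a winning strategy of a player $P$ over $\{0,1\}$. By Stone's theorem, $B$ is an algebra of subsets of a nonempty set $\Omega$. A play over $B$ gives a Boolean play at each $\omega\in\Omega$.

At each move, let $P$ choose the set of those $\omega$ at which $\sigma$ plays 1. This set is a Boolean combination of the finitely many earlier moves, so it lies in $B$. A rule is broken over $B$ iff it is broken at some $\omega$. The first rule broken over $B$ is thus the first rule broken at some $\omega$, and so it belongs to $\bar P$. If no rule is ever broken, then none is broken at any $\omega$, so $P$ is the default winner. In both cases $P$ wins.

*The reduction.* Given a Boolean game, begin with
$$\forall a\ \ \forall b\ \ [\forall:\mathrm{Int}(a,b)].$$
Replace each move $Px$ by moves for a tuple $x$, followed by $[P:\mathrm{Elem}(x)]$. Replace each rule by its counterpart from Proposition 7. In a repeated game, keep $a$ and $b$ in the state.

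After a legal choice of $a,b$, a move outside $\mathrm{Elem}$ loses at once. The winner is therefore the winner over $B_{a,b}$. If this algebra has one element, all its rules hold and $\exists$ wins. Otherwise the winner is that of the Boolean game. Since $\forall$ can choose a nontrivial algebra, $\exists$ wins the new game iff $\exists$ wins the Boolean game. Proposition 1 translates the new game into one over $\Gamma$. ∎

### Proof of Proposition 9

(1) Nonempty pp-definable relations are again cosets. Given binary $\theta$ and $\theta'$, we may replace $\theta'$ by $\theta\cap\theta'$ without changing $U(\theta,\theta')$. If $\theta'$ is empty, so is $U(\theta,\theta')$. Otherwise the nonempty sets $\theta[a]$ are cosets of one subgroup $H$, and the nonempty sets $\theta'[a]$ are cosets of one subgroup $H'\subseteq H$. Then $U(\theta,\theta')$ is the first projection of $\theta'$ if $H=H'$, and is empty otherwise. So all nonempty relations of $\Gamma^\circ$ are cosets, and $xy^{-1}z$ is a Mal'tsev polymorphism.

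(2) Every Boolean Mal'tsev operation generates $x+y+z$ [Post 1941], whose invariant relations are the affine ones. The converse follows from (1).

(3) Here $\Gamma^\circ=\Gamma$, so Proposition 2 applies.

(4) By (1), Proposition 4 applies. By the proof of (1), each $V_i^k$ is either empty or the projection of the solution set of $c_1\wedge\dots\wedge c_i$. Moreover, $V_i^{k-1}$ is empty exactly in two cases:

- $V_i^k$ is empty;
- for some $j\le i$ with $P_j\ne Q_k$, the nonempty sets $V_{j-1}^k[t]$ and $V^k_j[t]$ are cosets of different subgroups.

The subgroup for $V_j^k$ is the set of values of $x_k$ in the homogeneous version of $c_1,\dots,c_j$, with $x_1=\dots=x_{k-1}=0$. These subgroups, and the solvability of the systems, are computable in polynomial time from Hermite normal forms [Kannan and Bachem 1979]. ∎

### Proof of Proposition 10

A relation with a majority polymorphism is the conjunction of its projections onto at most two variables, and strong path consistency decides CSPs over such relations [Jeavons et al. 1998].

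Replace each $V_i^f$ by these projections, all owned by $P_i$, and list them in order of $i$. By Proposition 4 this is a 2-local description of the winning set. A majority operation preserves singletons, so path consistency also decides the CSPs in the proof of Proposition 6. ∎

### Proof of Proposition 11

Fix $n\ge r+3$. We find a game, fixed values for some of its free variables, and a product $A^n$ of values for the remaining $n$ blocks of variables, such that fixing any $r$ blocks never determines the winner on $A^n$.

Such a winning set is not $r$-local. Indeed, in an $r$-local description, take the first rule that is broken somewhere on $A^n$. Fixing the blocks that it mentions, as in a point that breaks it, determines the winner. If there is no such rule, the winner is constant.

Suppose first that $\Gamma^\circ$ is not rectangular. Fix $a,b$ as in Proposition 7 with $B_{a,b}$ nontrivial, and put $A=\{a,b\}$. Let $\exists$ evaluate a circuit for the parity of the $n$ blocks and own the rule that its output is 1. Proposition 1 gives the required game over $\Gamma$.

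Otherwise $\Gamma^\circ$ has a Mal'tsev polymorphism and no majority polymorphism. We use the following consequence of [Pixley 1963], [Hobby and McKenzie 1988] and [Valeriote 2009]. A finite idempotent algebra with a Mal'tsev term and no majority term has a subalgebra $A$ and a homomorphism $\varphi$ from $A$ onto an algebra with the following structure. Its universe is a nontrivial abelian group $G$, and each of its operations has the form $\sum_j \rho_jx_j$, where the $\rho_j$ are endomorphisms of $G$.

Apply this to the algebra of all polymorphisms $p$ of $\Gamma^\circ$ with $p(x,\dots,x)=x$. They preserve
$$L=\Big\{x\in A^n:\ \sum_i\varphi(x_i)=0\Big\}.$$
Hence $L$ is pp-definable from $\Gamma^\circ$, equality and constants [Geiger 1968].

Treat the constants as free variables with fixed values, and eliminate equalities with quantified variables by substitution. No other equality is needed, since no coordinate of $L$ is constant and no two coordinates always agree. By Proposition 1, $L$ is the winning set of a game over $\Gamma$ at these fixed values. Fixing $r$ coordinates never determines membership in $L$. ∎
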